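\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E\,}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Sharp upper oscillation]{Sharp bounds for the upper oscillation of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every sufficiently large dimension we determine the exact maximum of the upper oscillation of Lelong class functions on polydiscs, and all extremal functions. The maximum is attained by the logarithm of the modulus of an affine function and grows like $\frac12\log n$; the bound of Chen and Wang was $3^n$. The proof uses analytic discs obtained from the conformal barycenter. In every dimension we find the best constant for convex sets, and we characterize the families of convex bodies for which all plurisubharmonic functions are locally BUO or BMO.
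\end{abstract}
\maketitle

\section{Introduction}

Let $\phi\not\equiv-\infty$ be a plurisubharmonic (psh) function on a domain $\Omega\subset\C^n$, and let $\phi_S$ be its mean over a set $S\Subset\Omega$. Its \emph{upper oscillation} and \emph{mean oscillation} on $S$ are
$$
UO_S(\phi)={\sup}_S\,\phi-\phi_S,\qquad MO_S(\phi)=|\phi-\phi_S|_S\le 2\,UO_S(\phi).
$$
Given a family $\mathcal S$ of sets, $\phi$ belongs to $BUO_{\rm loc}(\Omega,\mathcal S)$ if, for each open $\Omega_0\Subset\Omega$, the numbers $UO_S(\phi)$ with $S\in\mathcal S$, $S\Subset\Omega_0$ are bounded. The class $BMO_{\rm loc}(\Omega,\mathcal S)$ is defined in the same way. The Lelong class $\mathcal L=\mathcal L(\C^n)$ consists of the psh functions with $\phi\le\log(1+|z|)+O(1)$.

For balls, the local BMO property is due to Brudnyi \cite{Br}, and the global one in $\mathcal L$ to Benelkourchi, Jennane and Zeriahi \cite{BJZ}. Chen and Wang \cite[Theorem 1.1]{CW} proved that psh functions are locally BUO for polydiscs of finite type, that this fails for the family of all polydiscs, and that
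$$
\kappa_n:=\sup\{UO_P(\phi):\ \phi\in\mathcal L,\ P\subset\C^n\text{ a polydisc}\}\le 3^n.
$$
We look for the optimal form of these statements. For the mean over the Euclidean sphere, the analogue of $\kappa_n$ was computed by B\l ocki \cite{Bl}. For the mean over the torus, an upper bound $\log n+O(1)$ is classical (cf. \cite{Ma,De}), while linear forms give $\frac12\log n+O(1)$ \cite{Sm}. Our main result is an exact formula for $\kappa_n$.

\begin{theorem}\label{th:1}
There is $n_0$ such that the following holds for $n\ge n_0$. Exactly one $a=a_n\in(1/4,1)$ satisfies
\begin{equation}\label{eq:a}
\frac{|\{z\in\D^n:|z_1+\dots+z_n|<a\}|}{|\D^n|}=\frac a{n+a},
\end{equation}
and
\begin{equation}\label{eq:kappa}
\kappa_n=\log(n+a_n)-\frac1{|\D^n|}\int_{\D^n}\log|a_n+z_1+\dots+z_n|.
\end{equation}
A function $\phi\in\mathcal L$ has $UO_{\D^n}(\phi)=\kappa_n$ if and only if $\phi=\log|a_n+\sum e^{i\theta_j}z_j|+{\rm const}$ with $\theta_j\in\mathbb R$. Moreover $a_n\to1/2$ and $\kappa_n=\frac12\log(2n)+\frac12\gamma_E+o(1)$, where $\gamma_E$ is Euler's constant.
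\end{theorem}

\textbf{Remark}: Formulas \eqref{eq:a} and \eqref{eq:kappa} also hold for $n=1$, with $a_1=(\sqrt5-1)/2$, by \cite[Section 2]{CW} and \eqref{eq:riesz} below. We have not computed $n_0$, and we leave open whether \eqref{eq:kappa} holds for $2\le n<n_0$. The next theorem gives $\kappa_n\le1+\log(4n)$ for every $n$.

\medskip
On a convex set of real dimension $m$, means are taken with respect to $m$-dimensional Lebesgue measure. Put
$$
\gamma_m:=\max_{0<x\le1}\Big(\log x-m\int_0^1t^{m-1}\log|t-x|\,dt\Big).
$$

\begin{theorem}\label{th:2}
Let $1\le m\le 2n$. If $K\subset\C^n$ is a compact convex set of dimension $m$ and $\phi\in\mathcal L$ is not identically $-\infty$ on $K$, then $UO_K(\phi)\le\gamma_m$. The constant is best possible for each pair $(m,n)$, and
$$
1+\tfrac12+\dots+\tfrac1m\le\gamma_m\le1+\log(2m).
$$
\end{theorem}

\textbf{Remark}: Theorem 1.2 of \cite{CW} states the bound $\gamma_1=1.278\ldots$ for $(\deg p)^{-1}\log|p|$, $p$ a polynomial, on all compact convex sets. This is correct for segments, but not for $m\ge2$; see Section 2.

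\medskip
We turn to the local theory. For a convex body $K$ (compact, with interior points) set
$$
d(K)=\min\{\tfrac12,\diam K\},\quad w(K)=\min\{\tfrac12,{\min}_\ell\diam\ell(K)\},\quad \tau(K)=\frac{\log w(K)}{\log d(K)},
$$
where $\ell$ runs over the \emph{complex} linear forms of norm one. We call $\tau(K)$ the \emph{type} of $K$. It is bounded on the polydiscs of any fixed finite type in the sense of \cite{CW}.

\begin{theorem}\label{th:3}
\begin{enumerate}
\item Let $\phi\in PSH(\Omega)$ have Lelong number $\nu_\phi(x)$ at $x$. As the convex body $K$ shrinks to $\{x\}$ in the Hausdorff metric,
$$
\limsup\, UO_K(\phi)/\tau(K)\le\gamma_{2n}\,\nu_\phi(x).
$$
The constant $\gamma_{2n}$ is best possible.
\item For a family $\mathcal S$ of convex bodies in $\Omega$ the following are equivalent:

{\rm(a)} $PSH(\Omega)\subset BUO_{\rm loc}(\Omega,\mathcal S)$;

{\rm(b)} $PSH(\Omega)\subset BMO_{\rm loc}(\Omega,\mathcal S)$;

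{\rm(c)} $\sup\{\tau(K):K\in\mathcal S,\ K\subset\Omega_0\}<\infty$ for every open $\Omega_0\Subset\Omega$.
\end{enumerate}
\end{theorem}

\textbf{Remark}: For balls and $\nu_\phi(x)=0$, part (1) is the vanishing of the oscillation proved by Biard and Wu \cite{BW}.

\section{Two examples}

Let $K=\{x\in\mathbb R^m:x_j\ge0,\ \sum x_j\le1\}\subset\C^m$. Then
$$
UO_K(\log|z_1|)=-m\int_0^1t^{m-1}\log(1-t)\,dt=1+\tfrac12+\dots+\tfrac1m.
$$
This exceeds $\gamma_1$ already for a triangle. The Jacobian $t^{m-1}$ is the factor missing from the integration along rays in \cite[Section 4]{CW}.

The second example is the candidate extremal of Theorem \ref{th:1}. Let $Z_1,\dots,Z_n$ be independent and uniform on $\D$, and let $p_n$ be the density of $S=\sum Z_j$. By the local limit theorem,
\begin{equation}\label{eq:llt}
n\,p_n(\sqrt n\,s)\longrightarrow\tfrac2\pi e^{-2|s|^2}\quad\text{uniformly on }\C .
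\end{equation}
Hence $n\,\Prob(|S|<a)\to2a^2$ uniformly for $0\le a\le1$. So for large $n$, equation \eqref{eq:a} has a root $a\in(1/4,1)$, and all such roots tend to $1/2$. For such a root, \eqref{eq:llt} and $\E|S|^2=n/2$ give
$$
UO_{\D^n}\big(\log|a+\textstyle\sum z_j|\big)=\log(n+a)-\E\log|a+S|=\frac12\log(2n)+\frac12\gamma_E+o(1).
$$

\section{Proof of Theorem \ref{th:1}}

In this section and in the Appendix, $n$ is large, $a\in(1/4,1)$ is a root of \eqref{eq:a}, $N=n+a$ and $L=\log n$. The letters $c,C$ denote positive absolute constants. Functions of one variable act on vectors coordinatewise, and $T$ is uniform on $\T^{n+1}$, where $\T=\partial\D$.

\subsection{Preliminaries and reduction}

If $\psi\in\mathcal L(\C)$ and $\psi(0)>-\infty$, the Riesz representation reads
\begin{equation}\label{eq:riesz}
\psi(\zeta)=\psi(0)+\int\log|1-\zeta/\xi|\,d\nu(\xi),\qquad\nu\ge0,\quad\nu(\C)\le1.
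\end{equation}
For a psh function $F$ on a balanced domain with $F(0)>-\infty$, put
$$
F^\circ(w)=\frac1{2\pi}\int_0^{2\pi}F(e^{i\theta}w)\,d\theta-F(0).
$$
This function is psh and nonnegative, and $F^\circ(\zeta w)$ is a convex increasing function of $\log|\zeta|$. Applying this convexity, or Littlewood's subordination principle, in one variable at a time gives two comparisons.

\smallskip
\textbf{Fact 1}: Let $F\ge0$ be psh on $\C^{n+1}$, and let $\xi$ have independent, rotation invariant coordinates. If $\E\log|\xi_j|\ge\log s$ for all $j$, then $\E F(\xi)\ge\E F(sT)$. If $|\xi_j|\le s$ for all $j$, then $\E F(\xi)\le\E F(sT)$.

\smallskip
\textbf{Fact 2}: Let $g:\overline\D\to s\overline\D$ be holomorphic with $g(0)=0$, and let $F$ be psh near $s\overline\D^{n+1}$. Then $\E F(g(T))\le\E F(sT)$.

\smallskip
We work in homogeneous coordinates $z=(z_0,\dots,z_n)$. Let $\one=(1,\dots,1)$ and
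$$
\ell(z)=\frac{az_0+z_1+\dots+z_n}N,\quad H=\ker\ell,\quad\Pi z=z-\ell(z)\one,\quad W(z)=\frac{\Pi z}{\ell(z)}\in H.
$$
Let $Z=(Z_0,\dots,Z_n)$ be uniform on $X=\T\times\D^n$. Averaging over $Z_0$ gives
$$
\E[Z_0/\ell(Z)]=(N/a)\,\Prob(|S|<a)=1.
$$
Since $\ell(Z/\ell(Z))=1$, symmetry gives $\E[Z_j/\ell(Z)]=1$ for all $j$. Thus \eqref{eq:a} means
\begin{equation}\label{eq:centered}
\E W(Z)=0.
\end{equation}
Finally let $\Gamma$ be a standard complex Gaussian vector in $\C^{n+1}$, and $G=\sqrt n\,\Pi\Gamma$.

\begin{proposition}\label{pr:main}
Let $u\in\mathcal L(H)$ with $u(0)=0$. Put $f(t)=\E u(tG)\ge0$ and $D=\int_1^\infty f(t)t^{-3}dt$. For $n\ge n_0$,
$$
\E u(W(Z))\ge cL^{-3}D,
$$
and $D=0$ only if $u\equiv0$.
\end{proposition}

This implies Theorem \ref{th:1}. Indeed, after an affine change of variables and the addition of a constant, we may assume that $P=\D^n$ and $\sup_P\phi=\phi(1,\dots,1)=0$. The function $\Phi(z)=\log|z_0|+\phi(z_1/z_0,\dots,z_n/z_0)$ extends to a log-homogeneous psh function on $\C^{n+1}$. With $u(w)=\Phi(\one+w)$ we have $\Phi=\log|\ell|+u\circ W$ off $H$, so
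$$
UO_P(\phi)=-\E\Phi(Z)=\log N-\E\log|a+S|-\E u(W(Z)).
$$
The proposition gives \eqref{eq:kappa}, with equality only for $\Phi=\log|\ell|$. Every root of \eqref{eq:a} in $(1/4,1)$ yields an extremal function, so the root is unique. The asymptotics were found in Section 2.

To prove the proposition, we compare the law of $W(Z)$ with an average of boundary measures of analytic discs centered at $0$. The submean inequality on these discs gains at least $cL^{-3}D$, and the comparison costs at most $CL^2n^{-1/2}D$.

\subsection{An upper bound modulo linear functions}

\begin{lemma}\label{le:upper}
There are a real linear form $\Lambda$ on $H$ and a function $B\ge0$ on $X$ such that $\tilde u=u-\Lambda$ satisfies
$$
\tilde u(W(z))\le\Big(1+\frac1{n|\ell(z)|^2}\Big)B(z),\qquad\|B(Z)\|_4\le CD,\qquad{\sup}_X B\le CnD.
$$
If $D=0$, then $u\equiv0$.
\end{lemma}

\begin{proof}
The function $f$ is increasing and convex in $\log t$, so $f(1)\le f(2)\le8D$. The function $u_1(w)=\E u(w+G)$ is smooth, lies in $\mathcal L(H)$ and majorizes $u$. Let $\Lambda$ be its differential at $0$, and put
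$$
Q(w)=\int_0^\infty\frac{u_1^\circ(tw)}{t^2(1+t)}\,dt.
$$
Then $Q\ge0$ is continuous and psh, and a change of variable shows that
\begin{equation}\label{eq:quad}
Q(\zeta w)\le\max\{1,|\zeta|^2\}\,Q(w),\qquad\zeta\in\C.
\end{equation}
Apply \eqref{eq:riesz} to $\zeta\mapsto u_1(\zeta w)$. We have $\Lambda(w)=-\int\re(1/\xi)\,d\nu$, $u_1^\circ(tw)=\int\log^+(t/|\xi|)\,d\nu$, and
$$
\log|1-1/\xi|+\re(1/\xi)\le\frac C{|\xi|(1+|\xi|)}\le C\int_0^\infty\frac{\log^+(t/|\xi|)}{t^2(1+t)}\,dt.
$$
Therefore
\begin{equation}\label{eq:uQ}
\tilde u\le u_1-\Lambda\le f(1)+CQ\le C(D+Q).
\end{equation}

Next, $\E u_1^\circ(tG)=f(\sqrt{1+t^2})-f(1)$. This is at most $t^2f(2)$ for $t\le1$, by convexity, and at most $f(2t)$ for $t\ge1$. Hence $\E Q(G)\le CD$. By \eqref{eq:quad} and the submean inequality,
$$
Q(w)\le3\,\E Q\big(w/\sqrt3+\sqrt{2/3}\,G\big).
$$
Nelson's theorem \cite{Ne} says that the Ornstein--Uhlenbeck operator on the right is a contraction from $L^2$ to $L^4$ of the law of $G$. So $\|Q\|_4\le3\|Q\|_2\le3\|Q\|_1^{1/3}\|Q\|_4^{2/3}$, and $\|Q\|_4\le CD$.

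Put $B(z)=C(D+Q(\sqrt n\,\Pi z))$. The first assertion follows from \eqref{eq:quad} and \eqref{eq:uQ}. Since $\E\log|2\Gamma_j|>0$, Fact 1 gives $\E Q(\sqrt n\,\Pi Z)^4\le\E Q(2G)^4\le CD^4$, which is the second. For $|x|\le1$, the submean and Cauchy--Schwarz inequalities give
$$
Q(\sqrt n\,\Pi x)\le\E Q(\sqrt n\,\Pi(x+\Gamma))\le e^{|x|^2}\|Q\|_2\le CD.
$$
Taking $x=z/\sqrt{n+1}$ and using \eqref{eq:quad}, we get the third.

If $D=0$, then $Q\equiv0$ and $\tilde u\le0=\tilde u(0)$. Hence $u=\Lambda$, and the growth of $u$ forces $\Lambda=0$.
\end{proof}

\subsection{A family of analytic discs}

Let $\mu_0$ be the probability measure on $X_0=X\cap H$ under which $y_0$ is uniform on $\T$ and, given $y_0$, the point $(y_1,\dots,y_n)$ is uniform on the slice $\{\sum_{j\ge1}y_j=-ay_0\}$ of $\D^n$. It is invariant under $y\mapsto e^{i\theta}y$. Put
$$
\eta(y)=1-\ell(|y|^2),\qquad J(y)=1-|\ell(y^2)|^2.
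$$
On $X_0$ we have $0<\eta\le J\le1$ and $\eta=N^{-1}\sum_{j\ge1}(1-|y_j|^2)$. From \eqref{eq:llt} we obtain:

\smallskip
\textbf{Fact 3}: Under $\mu_0$, any $n-1$ of the coordinates $y_1,\dots,y_n$ have joint density at most $1/(\pi p_n(a))\le Cn$ with respect to the uniform law on $\D^{n-1}$. A single one has density at most $\sup p_{n-1}/p_n(a)\le C$. In particular $\int\eta\,d\mu_0\ge c$.

\smallskip
Let $M_b(\zeta)=(\zeta+b)/(1+\bar b\zeta)$ for $b\in\D$. For $0<r<1$ set
$$
\rho_r(y)=|1+ry_0|^{-2}\prod_{j=1}^n|1+ry_j|^{-4},\qquad d\omega(r)=2\pi N^2p_n(a)\,(1-r^2)^{2n-1}r\,dr.
$$
Note that $cn\le N^2p_n(a)\le Cn$. The next lemma disintegrates $Z$ according to a version of the conformal barycenter of Douady and Earle \cite{DE}.

\begin{lemma}\label{le:dis}
If $F$ is integrable on $X$ and $F(e^{i\theta}z)=F(z)$, then
$$
\E F(Z)=\int_0^1\!\int_{X_0}F(M_ry)\,\rho_r(y)J(y)\,d\mu_0(y)\,d\omega(r).
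$$
\end{lemma}

\begin{proof}
Fix $z\in X$ and consider the map $b\mapsto\ell(M_{-b}z)$ on $\D$. At a zero, with $y=M_{-b}z\in X_0$, its differential is $(-db+\ell(y^2)\,d\bar b)/(1-|b|^2)$. So its Jacobian there is $J(y)(1-|b|^2)^{-2}>0$. As $|b|\to1$, the map differs from $-nb/N$ by at most $a/N+o(1)$. It therefore has degree one, and exactly one zero.

Thus $(b,y)\mapsto M_by$ is a diffeomorphism from $\D\times X_0$ onto $X$. The Jacobian of $M_b:X\to X$ is
$$
(1-|b|^2)^{2n+1}|1+\bar by_0|^{-2}\prod_{j\ge1}|1+\bar by_j|^{-4},
$$
and the density of $\ell(Z)$ at $0$ is $N^2p_n(a)$. By the coarea formula, the density of $(b,y)$ with respect to $dA(b)\,d\mu_0(y)$, where $dA$ is area measure, is the product of these two quantities and $J(y)(1-|b|^2)^{-2}$. Now use polar coordinates in $b$ and rotation invariance.
\end{proof}

For $y\in H\cap\overline\D^{n+1}$ we have
\begin{equation}\label{eq:ell}
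\ell(M_ry)=r\Big[1-(1-r^2)\,\ell\Big(\frac{y^2}{1+ry}\Big)\Big],\qquad\re\ell(M_ry)\ge\frac{r\,\eta(y)}4.
\end{equation}
The identity is a direct computation. The inequality follows by integrating
$$
\re\partial_rM_r(\zeta)=\frac{\re(1-M_r(\zeta)^2)}{1-r^2}\ge\frac{1-|M_r(\zeta)|^2}{1-r^2}\ge\frac{1-|\zeta|^2}4.
$$
Hence $v_r(y):=\tilde u(W(M_ry))$ is psh on a neighbourhood in $H$ of $\widehat X_0=H\cap(\overline\D\times\D^n)$, and $v_r(0)=0$.

Let $\rho_r^*(y)=\max_\theta\rho_r(e^{i\theta}y)$. Since $\log\rho_r(\zeta y)$ is harmonic in $\zeta$ and vanishes at $0$, we have $\rho_r^*\ge1$. Average the inequality
$$
v_r\rho_r\ge v_r\rho_r^*-v_r^+(\rho_r^*-\rho_r)
$$
over each circle $\{e^{i\theta}y\}$. By \eqref{eq:centered} and Lemma \ref{le:dis} we get
\begin{equation}\label{eq:split}
\E u(W(Z))=\E\tilde u(W(Z))\ge I_1-I_2,
\end{equation}
where
$$
I_1=\iint v_r^\circ\,\eta\,d\mu_0\,d\omega,\qquad I_2=\iint v_r^+(\rho_r^*-\rho_r)J\,d\mu_0\,d\omega.
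$$

\subsection{The lower bound for $I_1$}

We first pass from a section of the polydisc to a projection of the torus. The following proposition is proved in the Appendix.

\begin{proposition}\label{pr:section}
Let $\delta=c_0/L$, with $c_0>0$ a small absolute constant. If $v$ is psh near $\widehat X_0$ in $H$ and $v(0)=0$, then
$$
\E v^\circ(\delta\Pi T)\le C\int v^\circ\eta\,d\mu_0.
$$
\end{proposition}

The next lemma replaces the curved discs by straight ones.

\begin{lemma}\label{le:straight}
If $r\le1/2$ and $\delta\le1/5$, then $\E v_r^\circ(\delta\Pi T)\ge\E u^\circ\big(\frac\delta{8r}\Pi T\big)$.
\end{lemma}

\begin{proof}
For $\|x\|_\infty\le\delta/2$ put $\beta=1+r\ell(x)$ and $y(x)=\Pi x/\beta\in H$. Then $|\beta|\ge0.95$, $\|y\|_\infty<1/4$ and $1+ry_j=(1+rx_j)/\beta$. The function $F(x)=v_r(y(x))$ is psh. The disc $\zeta\mapsto y(\zeta x)$ is subordinate to the disc $\zeta\mapsto2\zeta\Pi x$. Together with Fact 2, this gives
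$$
\E v_r^\circ(\delta\Pi T)\ge\E F(\delta T/2)\ge\E F(g(\delta T/4)),\qquad g(\zeta)=\frac\zeta{1-r\zeta}.
$$
Let $x=g(s)$ with $\|s\|_\infty\le\delta/4$. Then $1/(1+ry_j)=\beta(1-rs_j)$. Since $rM_r(y_j)=1-(1-r^2)/(1+ry_j)$, we get $\Pi M_ry=(1-r^2)\beta\,\Pi s$. By \eqref{eq:ell},
$$
W(M_ry)=\lambda(s)\frac{\Pi s}r,\qquad\lambda(s)=\frac{(1-r^2)\beta}{1-(1-r^2)\,\ell(y^2/(1+ry))}.
$$
Here $\lambda$ is holomorphic and $|\lambda|>1/2$. For fixed $s$, Rouch\'e's theorem shows that $\zeta\mapsto\zeta\lambda(\zeta s)$ has a holomorphic inverse $\frac12\overline\D\to\D$ fixing $0$. By subordination, the mean of $F(g(\zeta s))=\tilde u(\zeta\lambda(\zeta s)\Pi s/r)$ over $\zeta\in\T$ is at least $\tilde u^\circ(\Pi s/2r)=u^\circ(\Pi s/2r)$. Take $s=\delta T/4$ and average.
\end{proof}

The psh function $R(w)=\int_1^\infty u^\circ(tw)t^{-3}dt$ satisfies \eqref{eq:quad}, and $D=\E R(G)$. Condition on the moduli $|\Gamma_j|$ and use Fact 1. This gives
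$$
D\le\E\max\{1,\|\Gamma\|_\infty^2\}\cdot\E R(\sqrt n\,\Pi T)\le CL\delta^{-2}\,\E R(\delta\sqrt n\,\Pi T/8).
$$
For $r\le n^{-1/2}$ we have $d\omega\ge cnr\,dr$. Proposition \ref{pr:section}, Lemma \ref{le:straight} and the substitution $t=1/(r\sqrt n)$ now yield
\begin{equation}\label{eq:I1}
I_1\ge cn\int_0^{n^{-1/2}}\E u^\circ\Big(\frac\delta{8r}\Pi T\Big)r\,dr=c\,\E R(\delta\sqrt n\,\Pi T/8)\ge cL^{-3}D.
\end{equation}

\subsection{The upper bound for $I_2$}

Call $(r,y)$ \emph{good} if $r\le L/\sqrt n$ and $|\sum_{j\ge1}y_j^2|\le L\sqrt n$, and \emph{bad} otherwise. These conditions are invariant under $y\mapsto e^{i\theta}y$.

At a good point, Taylor expansion and $\sum_{j\ge1}y_j=-ay_0$ give
$$
|\log\rho_r(y)|\le C(r+r^2L\sqrt n+nr^3)\le CL^2r.
$$
Also $r\le2|\ell(M_ry)|$ there, by the identity in \eqref{eq:ell}. Thus $\rho_r^*-\rho_r\le CL^2|\ell(M_ry)|\rho_r$. By Lemmas \ref{le:dis} and \ref{le:upper}, the good points contribute at most
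$$
CL^2\,\E\Big[\Big(|\ell(Z)|+\frac1{n|\ell(Z)|}\Big)B(Z)\Big]\le CL^2n^{-1/2}D.
$$
We used H\"older's inequality with exponents $4/3$ and $4$, and the fact that $\sqrt n\,\ell(Z)$ has bounded density and bounded second moment.

At bad points crude bounds suffice. Lemma \ref{le:upper} and \eqref{eq:ell} give $v_r^+\le CnD(r\eta)^{-2}$. Since $|\partial_\theta\log\rho_r(e^{i\theta}y)|\le Cnr/(1-r)$, the difference $\rho_r^*-\rho_r$ is at most $Cnr/(1-r)$ times the circular mean of $\rho_r$. So the bad points contribute at most
\begin{equation}\label{eq:bad}
Cn^3D\int_0^1\frac{dr}{(1-r)^4}\int_{\{y:\,(r,y)\text{ bad}\}}\eta^{-2}\prod_{j=1}^nk_r(y_j)\,d\mu_0,\qquad k_r(\zeta)=\frac{(1-r^2)^2}{|1+r\zeta|^4}.
\end{equation}
As $\sum_{j\ge1}\re y_j\ge-1$, at least four indices $j\ge1$ have $\re y_j\ge-1/2$, and for these $k_r(y_j)\le C(1-r)^2$. By symmetry we may take them to be $1,2,3,4$, at the cost of a factor $n^4$. Eliminate $y_4$ by Fact 3. Bound $\eta^{-2}$ by $N^2(\sum_{j=1}^3(1-|y_j|^2))^{-2}$, which is integrable on $\D^3$.

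With the weights $k_r$, the remaining variables $y_5,\dots,y_n$ become independent copies of $M_{-r}(Z_1)$. In particular $\E y_j=-r$ and $\E y_j^2=r^2$. If $r>L/\sqrt n$, we use the constraint $|\sum_{j\ge5}y_j|\le5$. If $r\le L/\sqrt n$, badness implies $|\sum_{j\ge5}y_j^2|\ge L\sqrt n-4$. In both cases a sum of bounded independent variables deviates from its mean by at least $L\sqrt n/2$. By Hoeffding's inequality, the inner integral in \eqref{eq:bad} is at most $Cn^7(1-r)^8e^{-cL^2}$. Altogether,
$$
I_2\le C\big(L^2n^{-1/2}+n^{10}e^{-cL^2}\big)D.
$$
Together with \eqref{eq:split} and \eqref{eq:I1}, this proves Proposition \ref{pr:main}, and hence Theorem \ref{th:1}.

\section{Proof of Theorem \ref{th:2}}

The function
$$
V(\xi)=-m\int_0^1t^{m-1}\log|1-t/\xi|\,dt
$$
is continuous on $\C\setminus\{0\}$ and harmonic off $[0,1]$. It tends to $-\infty$ at $0$ and to $0$ at $\infty$, and $V(1)=1+\dots+1/m>0$. Hence $\sup_\C V=\gamma_m=V(x_m)$ for some $x_m\in(0,1]$. Since the probability density $mt^{m-1}$ is at most $m$,
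$$
\gamma_m\le m\int_{|t|<1/(2m)}\log(1/|t|)\,dt=1+\log(2m).
$$

As in \cite{BG,CW}, we integrate along rays. Let $x\in K$ with $\phi(x)>-\infty$. Polar coordinates about $x$ give a probability measure $\lambda_x$ on $K$ such that
\begin{equation}\label{eq:polar}
\phi_K=\int_K m\int_0^1\phi(x+t(y-x))\,t^{m-1}\,dt\,d\lambda_x(y).
\end{equation}
By \eqref{eq:riesz}, applied on each line, $\phi(x)-\phi_K\le\gamma_m$.

For sharpness take $\phi=\log|z_1-x_m|$ and a cone $K$ with vertex $0$. If $m<2n$, its base can be placed in $\{z_1=1\}$, and then $\phi(0)-\phi_K=\gamma_m$. If $m=2n$, place the base in $\{\re z_1=1,\ |z_1-1|\le\varepsilon\}$. Then $\phi(0)-\phi_K$ is an average of values $V(x_m/z_1)$ with $|z_1-1|\le\varepsilon$, so it tends to $\gamma_m$ as $\varepsilon\to0$.

\section{Proof of Theorem \ref{th:3}}

\subsection{The local estimate}

\begin{lemma}\label{le:local}
Let $\psi\le0$ be subharmonic on $\D$, with $\psi(0)>-\infty$, and let $0<s\le d$. As $d\to0$, uniformly in $\psi$ and $s$,
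$$
\psi(0)-m\int_0^1\psi(st)t^{m-1}dt\le(\gamma_m+o(1))\frac{|\psi(0)|}{\log(1/d)}.
$$
\end{lemma}

\begin{proof}
Both sides are linear in $\psi$. By the Riesz decomposition we may therefore assume that $\psi$ is harmonic, or that $\psi(\zeta)=\log|(\zeta-\xi)/(1-\bar\xi\zeta)|$. Put $R=d\log^2(1/d)$. If $\psi$ is harmonic on $R\D$, Harnack's inequality bounds the left side by $C|\psi(0)|/\log^2(1/d)$. Otherwise $|\xi|<R$. Then the left side is $V(\xi/s)+O(d)\le\gamma_m+O(d)$, while $|\psi(0)|\ge\log(1/R)=(1-o(1))\log(1/d)$.
\end{proof}

After a dilation and the addition of a constant, assume $\phi<0$ on the ball $B(x,3)$. Write $d=d(K)$ and $w=w(K)$. Formula \eqref{eq:polar} at a maximum point of $\phi|_K$, combined with the lemma, gives
$$
UO_K(\phi)\le(\gamma_{2n}+o(1))\,|{\sup}_K\phi|/\log(1/d).
$$
So it is enough to show
\begin{equation}\label{eq:sup}
|{\sup}_K\phi|\le(\nu_\phi(x)+o(1))\log(1/w).
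\end{equation}

Fix $x_0\in K$. Choose $x_1,\dots,x_n\in K$ so that the complex matrix $A$ with columns $x_j-x_0$ has maximal $|\det A|$. By convexity and Cramer's rule,
$$
A([0,1/n]^n)\subset K-x_0\subset A(\overline\D^n).
$$
The second inclusion shows that the least singular value of $A$ is at least $w'=w/(2\sqrt n)$. The function $\phi(x_0+A\zeta)$ is negative on the polydisc of radius $1/(nd)$. The harmonic measure of $[0,1/n]$ in the disc of that radius tends to $1$ uniformly on $\D$ as $d\to0$. The two-constants theorem, applied in each variable, now gives
$$
M(x_0,w')\le{\sup}_{\zeta\in\D^n}\,\phi(x_0+A\zeta)\le(1-o(1))\,{\sup}_K\phi,\qquad M(y,r):={\sup}_{B(y,r)}\phi.
$$
Since $M(y,r)$ is negative and convex in $\log r$, the quotient $M(y,r)/\log r$ increases with $r\in(0,1)$. Thus, for fixed $r_0<1$ and $K$ close to $\{x\}$,
$$
\frac{M(x_0,w')}{\log w'}\le\frac{M(x_0,r_0)}{\log r_0}\le\frac{M(x,r_0/2)}{\log r_0}.
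$$
The last quotient tends to $\nu_\phi(x)$ as $r_0\to0$. This proves \eqref{eq:sup}.

By Section 4, there are convex bodies $K$ with $UO_K(\log|z_1|)$ arbitrarily close to $\gamma_{2n}$. The bodies $tK$ have the same upper oscillation, and $\tau(tK)\to1$ as $t\to0$. So the constant is sharp.

\subsection{The characterization}

Clearly (a) implies (b).

Assume (c). Fix $\Omega_0$ and a psh function $\phi$, which we may take negative on $\Omega_0$. By part (1), \eqref{eq:sup} and compactness of $\overline\Omega_0$, there are $d_0<1/2$ and $C_\phi$ such that
$$
UO_K(\phi)\le C_\phi\,\tau(K),\qquad|\phi|_K\le C_\phi\log(1/w(K))
$$
for all convex bodies $K\subset\Omega_0$ of diameter at most $d_0$. This settles the small members of $\mathcal S$. For the others, (c) bounds $w(K)$ from below. Cover such a $K$ by a bounded number of bodies $K_i=K\cap\overline B(y_i,d_0/2)$ with $y_i\in K$. Each $K_i$ contains a homothetic copy of $K$ of ratio $d_0/(2\diam\Omega_0)$, so $w(K_i)$ is bounded below too. Hence $UO_K(\phi)\le|\phi|_K\le\sum_i|\phi|_{K_i}$ is bounded, and (a) holds.

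Finally suppose that (c) fails, so that $\tau(K_j)\to\infty$ for some $K_j\in\mathcal S$ inside $\Omega_0$. Choose $k_j\to\infty$ so slowly that $(d(K_j)/4k_j)^{k_j}\ge w(K_j)$, discarding finitely many $j$ if necessary. Let $x_j,x_j'$ be the ends of a diameter of $K_j$, and let $\ell_j$ be a form realizing $w(K_j)$. The psh functions
$$
\phi_j(z)=\max\big\{\log|\ell_j(z-x_j)|,\ k_j\log(|z-x_j|/k_j)\big\}
$$
are locally uniformly bounded above, and bounded in $L^1_{\rm loc}(\C^n)$. On $x_j+\frac14(K_j-x_j)$ we have $\phi_j\le k_j\log(\diam K_j/4k_j)$. On $x_j'+\frac14(K_j-x_j')$ we have $\phi_j\ge k_j\log(3\diam K_j/4k_j)$. Hence $MO_{K_j}(\phi_j)\ge4^{-2n}k_j\log3$.

The continuous seminorms $\varepsilon\mapsto MO_{K_i}(\sum_j\varepsilon_j\phi_j)$ on $l^1$ are therefore not uniformly bounded. By the Banach--Steinhaus theorem they are unbounded at some $\varepsilon$. Passing to its positive or negative part, we may assume $\varepsilon_j\ge0$. Then $\sum\varepsilon_j\phi_j$ is psh and violates (b).

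\section{Appendix}

Here we prove Proposition \ref{pr:section}, with the notation of Section 3. Let $\sigma$ be the probability measure proportional to $\eta\,\mu_0$. By a \emph{gauge} we mean a function $h\ge0$ on $H$ such that $h(\zeta y)=|\zeta|h(y)$ and $\log h$ is psh. Note that $\log h\in\mathcal L(H)$.

\begin{lemma}\label{le:nsv}
If $h$ is a gauge and $\sigma(h>1)\le e^{-k}$ with $k\ge1$, then $\|h\|_{L^p(\sigma)}\le C(1+p/k)$ for $p\ge1$.
\end{lemma}

\begin{proof}
We follow Nazarov, Sodin and Volberg. Their geometric lemma \cite[\S1]{NSV} states the following. Let $\sigma'$ be a probability measure with log-concave density on a convex body $K$, let $E\subset K$ be closed, and let $\lambda>1$. Then the set of $x\in E$ such that $|I\setminus E|\le|I|/\lambda$ for all intervals $I\subset K$ containing $x$ has measure at most $\sigma'(E)^\lambda$.

By rotation invariance we may fix $y_0=1$. Then $\sigma$ has a concave density on a convex set. If $x\in I$ and $A\subset I$, rearrangement gives, for every $\xi$ in the complex line containing $I$,
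$$
\frac1{|A|}\int_A\log\frac{|x-\xi|}{|t-\xi|}\,dt\le\frac2{|A|}\int_0^{|A|/2}\log\Big(1+\frac{|I|}t\Big)dt\le\log\frac{9|I|}{|A|}.
$$
So \eqref{eq:riesz} yields $h(x)\le9(|I|/|A|)\sup_Ah$. With $E=\{h\ge2\}$ we obtain $\sigma(h>18\lambda)\le e^{-k\lambda}$ for $\lambda>1$. Integrating this tail bound proves the lemma.
\end{proof}

\begin{lemma}\label{le:rankone}
There is an absolute $s>0$ such that $\E F(s\Pi T)\le C\|F(T)\|_4$ for all psh $F\ge0$ on $\C^{n+1}$.
\end{lemma}

\begin{proof}
Let $s\le1/6$ and $|b|\le2$, and let $\mathsf P$ be the Poisson kernel of $\D$. Majorize $F^2$ by its Poisson integral and use the harmonicity of $\mathsf P$ in its first variable:
$$
\E F^2(s(T-b\one))\le\E\Big[F^2(T)\prod_j\mathsf P(-sb,T_j)\Big]\le\|F(T)\|_4^2\Big(\frac{1+s^2|b|^2}{1-s^2|b|^2}\Big)^{(n+1)/2}.
$$
Hence $\|F(s(T-b\one))\|_2\le e^{ns^2|b|^2}\|F(T)\|_4$. The submean inequality in $b$ gives
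$$
F(s\Pi T)\le\frac n\pi\int_{|b-\ell(T)|\le n^{-1/2}}F(s(T-b\one))\,dA(b).
$$
By Hoeffding's inequality, $\Prob(|b-\ell(T)|\le n^{-1/2})\le Ce^{-cn|b|^2}$. Take expectations, apply Cauchy--Schwarz for each $b$, and choose $s^2\le c/4$.
\end{proof}

\begin{lemma}\label{le:moment}
There is an absolute $q\ge2$ such that $\|h(\Pi T)\|_p\le C\|h\|_{L^{8pq}(\sigma)}$ for all gauges $h$ and all $p\ge L$.
\end{lemma}

\begin{proof}
We project $Z$ to $H$ by moving only coordinates that are far from $\T$. Let $\chi(\zeta)=(1-2|\zeta|)^+$, whose mean over $\D$ is $1/12$. Given $Z$, put each $j\ge1$ into a random set $I$ independently, with probability $\chi(Z_j)$. The event $\mathcal A=\{|I|\ge n/20\}$ has probability at least $1/2$. On $\mathcal A$ define
$$
\Pi_Iz=z-\frac{N\ell(z)}{|I|}\one_I,\qquad b=\frac{N\ell(Z)}{|I|},\qquad Y=\Pi_IZ=Z-b\one_I,
$$
where $\one_I$ is the indicator vector of $I$. The map $\Pi_I$ is a linear projection onto $H$.

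Given $I$, the $Z_j$ are independent and rotation invariant, with $|Z_j|\le1$ and $\E\log|Z_j|\ge-C$. Apply Lemma \ref{le:rankone} to $(h\circ\Pi_I)^p$, and then Fact 1. On $\mathcal A$ this gives
$$
\|h(\Pi T)\|_p^{4p}\le C^p\,\E[h(Y)^{4p}\mid I].
$$
Hoeffding's inequality gives $\E[e^{cn|b|^2}\mid I]\le C$ on $\mathcal A$. Choose $q\ge2$ with $24/(q-1)\le c$, and put $F=h^{4pq}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|h(\Pi T)\|_p^{4p}\le C^p\Big(\E\big[F(Y)e^{-24n|b|^2};\mathcal A\big]\Big)^{1/q}.
\end{equation}
We split the last expectation according to the size of $b$.

\emph{The part $|b|\le1/4$.} For fixed $I$ with $|I|\ge n/20$, substitute $z=y+b\one_I$. The probability of selecting $I$ is $\prod_{j\in I}\chi(y_j+b)\prod_{j\notin I}(1-\chi(y_j))$, where $j\ge1$. When it is nonzero, $|y_j|\le3/4$ for $j\in I$, so $y\in X_0$ and $\eta(y)\ge c$. There the law of $Z$ becomes $|I|^2p_n(a)\,d\mu_0\,dA(b)\le Cn\,d\mu_0\,dA(b)$. Summing over $I$, we bound this part by
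$$
Cn\int_{|b|\le1/4}e^{-24n|b|^2}\int F\,\Theta_b\,\eta\,d\mu_0\,dA(b),\qquad\Theta_b(y)=\prod_{j=1}^n\big(1+\chi(y_j+b)-\chi(y_j)\big).
$$
The function $\chi(\cdot+b)-\chi$ has mean zero on $\D$ and modulus at most $2|b|$. So Fact 3 gives $\int\Theta_b^2\,d\mu_0\le Cne^{4n|b|^2}$. By Cauchy--Schwarz, this part is at most $Cn^2\|F\|_{L^2(\sigma)}$.

\emph{The part $|b|>1/4$.} Let $y\in H$ with $\|y\|_\infty\le1/8$, and let $\xi=(1,-a/n,\dots,-a/n)\in H$. Consider the points
$$
y+(\zeta-y_0)\xi+x/2,\qquad\zeta\in\T,\quad x\in H\cap(\{0\}\times\D^n).
$$
They form a subset of $X_0$ on which $\eta\ge c$, of $\mu_0$-measure $4^{1-n}p_n(0)/p_n(a)$. The Poisson inequality in $\zeta$ and the submean inequality in $x$ give $F(y)\le C4^n\int F\,d\sigma$. On $\mathcal A$ we have $\|Y\|_\infty\le22$, and here $e^{-24n|b|^2}\le4^{-n}$. By homogeneity, this part is at most $C^{pq}\int F\,d\sigma$.

Insert both bounds in \eqref{eq:holder} and take $4p$-th roots. Since $n^{1/p}\le e$, the lemma follows.
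\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:section}]
For $t>0$, the set $\{y\in H\cap\D^{n+1}:v^\circ(y)<t\}$ is a balanced pseudoconvex domain. Its Minkowski functional $h$ is therefore a gauge (see \cite{JP}). If $y\in X_0$ and $v^\circ(y)<t$, then $h(y)\le1$.

Suppose $\sigma(v^\circ\ge t)\le e^{-k}$ with $k\ge1$. Lemmas \ref{le:nsv} and \ref{le:moment}, with $p=kL$, give $\|h(\Pi T)\|_p\le CL$. If $c_0$ is small enough, Markov's inequality yields
$$
\Prob\big(v^\circ(\delta\Pi T)\ge t\big)\le\Prob\big(h(\Pi T)\ge1/\delta\big)\le(CL\delta)^p\le e^{-k}.
$$
Hence $\Prob(v^\circ(\delta\Pi T)\ge t)\le e\,\sigma(v^\circ\ge t)$ for all $t>0$, the case $\sigma(v^\circ\ge t)>1/e$ being trivial. Integrate in $t$ and use $\int\eta\,d\mu_0\ge c$.
\end{proof}

\end{document}
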